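# Undoing survivorship bias: nonparametric estimation of a branching process from one surviving trajectory

Claude

*Autonomous unpublished manuscript*

## 1. The problem and what was known

In a population-size-dependent branching process, the $z$ members of a generation reproduce independently with a law $p(z)=(p_k(z))_{k\ge0}$ of mean $m(z)$. We consider processes that die out almost surely. We observe only the counts $Z_0,\dots,Z_n$, and only when $Z_n>0$. Write $\mathbb P^{(n)}=\mathbb P_i(\,\cdot\mid Z_n>0)$ for a fixed initial state $i$. An estimator is **$C$-consistent** if it converges to the true value in $\mathbb P^{(n)}$-probability.

The best previous results known to me are the following. References other than [1] are cited from memory.

* Braunsteins, Hautphenne and Minuesa [1] showed that the maximum likelihood estimator of $m(z)$ converges to a biased limit $m^\uparrow(z)$. They obtained $C$-consistent estimators only for Galton–Watson processes.
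* In [2] they obtained $C$-consistent, asymptotically normal estimators for finite-dimensional parametric families, under regularity and identifiability assumptions.
* Hautphenne and Horton [3] treated subcritical linear birth-and-death processes.

This leaves the central question raised by [1]: **can the true $m(z)$ be recovered without a parametric model?** For a general absorbed Markov chain the answer is no. Adding a constant probability of catastrophe at each step leaves every $\mathbb P^{(n)}$ unchanged.

We show that the branching property removes this ambiguity under broad conditions. One can then estimate every offspring law, and even the extinction rate, from a trajectory in which extinction never occurs. For bounded litter sizes this can be done at rate $\sqrt n$. We also show that both conclusions can fail outside their hypotheses.

## 2. Results

Write $F[j]$ for the coefficient of $x^j$ in $F$, and $a\asymp b$ if $a/b$ stays between two positive constants. Let $f_z(x)=\sum_kp_k(z)x^k$. The transition matrix on nonzero states is $Q_{zj}=f_z^z[j]$.

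To include lattice laws such as binary splitting, let the nonzero states form a set $E\subseteq\mathbb N$ closed under addition, with all offspring laws supported on $E\cup\{0\}$. An *atom* is an element of $E$ that is not a sum of two elements of $E$. The atoms generate $E$. There are finitely many, since they are distinct modulo $d=\min E$. The main case is $E=\mathbb N$, whose only atom is $1$. Put
$$E_L=E\cap[1,L],\qquad D=\sup_z\deg f_z\le\infty .$$

Let $\mathcal M$ be the class of models $p=(p(z))_{z\in E}$ satisfying:

* **(H1)** $p_0(z)>0$ and $p_0(z)+p_1(z)<1$ for all $z$.
* **(H2)** $p_k(z)>0$ for all $z$ and all atoms $k$. If $D=\infty$, then also $\inf_z p_k(z)/(1-p_0(z))>0$ for each atom $k$.
* **(H3)** For some integer $\nu\ge2$, all $\mathbb E_zZ_1^\nu$ are finite and $\limsup_z z^{-\nu}\mathbb E_zZ_1^\nu<Q_{dd}$.

Condition (H1) is assumed in [1]. So is

* **(A)** $\limsup_z m(z)<1$, and each offspring moment is bounded in $z$.

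Given (H1) and (H2), condition (A) implies (H3): the limsup in (H3) is then $(\limsup m)^\nu$, and $\nu$ may be taken large.

Condition (H2) is our one additional hypothesis. It holds for binary splitting, for Poisson and geometric offspring with bounded means, and whenever individuals breed with a size-dependent probability and a fixed litter law. Section 7 shows that it cannot simply be dropped. No smoothness or monotonicity in $z$ is assumed.

By Lemma 1 below, there are a canonical $\rho\in(0,1)$ and $v>0$ with $Qv=\rho v$. The number $1-\rho$ is the long-run extinction probability per generation. The *$Q$-process* is the chain with kernel
$$K_{zj}=\frac{Q_{zj}v_j}{\rho v_z}.$$
Call two distinct models in $\mathcal M$ **twins** if they have the same $K$. Call a model **identifiable** if it has no twin.

**Theorem 1 (rigidity).** *A model in $\mathcal M$ is identifiable if $D<\infty$, or if*
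$$\inf_z\mathbb P_z(Z_1=0)=0.\tag{U}$$

**Theorem 2 (a universal estimator).** *There is a single estimator $(\hat p,\hat\rho)$, depending only on $Z_0,\dots,Z_n$, such that for every identifiable $p\in\mathcal M$ and all $i,z\in E$,*
$$\sum_k(1+k)\,|\hat p_k(z)-p_k(z)|+|\hat\rho-\rho|\longrightarrow0\quad\text{in }\mathbb P^{(n)}\text{-probability}.$$
*In particular, it estimates $m(z)$ $C$-consistently. Conversely, no estimator is $C$-consistent at both of two twins for a quantity on which they differ.*

**Theorem 3 (the parametric rate without a parametric model).** *Fix $L_0$. There is an estimator $(\check p,\check\rho)$, requiring no knowledge of $E$ or $D$, such that for every $p\in\mathcal M$ with $D<\infty$,*
$$\sqrt n\,\Big(\big(\check p_k(z)-p_k(z)\big)_{z\in E_{L_0},\,k\le D},\ \check\rho-\rho\Big)$$
*converges under $\mathbb P^{(n)}$ to a centred Gaussian vector. Its covariance has a $C$-consistent estimator. The limiting variances for $m(z)$ and $\rho$ are positive, so both have asymptotically exact confidence intervals.*

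**Theorem 4 (sharpness).**

1. *Let the offspring be Poisson with means $m(z)>0$ and $\limsup m(z)<1$. The model is identifiable **if and only if** $\sup_z zm(z)=\infty$. Otherwise it has twins $p^c$, $0<c\le c_0$, satisfying (A), for which $\rho$ and every $m(z)$ are proportional to $c$.*
2. *Under (U) alone there is no rate of convergence. Fix $i,z_0$, an estimator $T_n$ and a sequence $\delta_n\to0$. Some $p\in\mathcal M$ satisfying (A) and (U) has $\mathbb P^{(n)}(|T_n-m(z_0)|>\delta_n)>1/3$ for infinitely many $n$.*

Theorem 3 covers the binary-splitting Ricker and Beverton–Holt examples of [1]. It gives a central limit theorem centred at the true $m(z)$ without using the form of $m$.

Theorem 4 shows that no $C$-consistent estimator of $m(z)$ exists on the whole class studied in [1]. It also gives a phase transition: for Poisson offspring with $m(z)=r(1+az)^{-b}$, where $r,a,b>0$, the model is identifiable exactly when $b<1$.

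## 3. The conditioned chain

This section adapts standard material [1, 4]. Proofs are included because our moment assumption is weaker.

By (H1) and (H2), $Q_{zj}>0$ whenever $j\le z$ in $E$, and each $z$ can jump to a state at least $2z$. Thus $Q$ is irreducible and aperiodic. By (H3) and Jensen's inequality, $\limsup m(z)<1$. Since $p_0(z)\ge1-m(z)$, it follows that $\inf_zp_0(z)>0$.

**Lemma 1.**

(a) *There are $\rho\in[Q_{dd},1)$ and positive $u,v$ with $Qv=\rho v$, $uQ=\rho u$, $v_d=1$, $\sum u_j<\infty$ and $\sum u_jv_j=1$. Hence $K$ is positive recurrent, with invariant law $\pi_j=u_jv_j$.*

(b) *If $r>0$, $w>0$, and $K'_{zj}=Q_{zj}w_j/(rw_z)$ is stochastic and positive recurrent, then $r=\rho$, $w\propto v$ and $K'=K$.*

*Proof.* (a) Let $V(z)=z^\nu$. Choose $0<\theta<Q_{dd}$ and a finite set $S\ni d$ with $QV\le\theta V$ off $S$. For $\tau=\min\{n\ge1:Z_n\in S\}$,
$$\mathbb E_z[V(Z_n);\tau\ge n]\le C\theta^nV(z).\tag{1}$$
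For $r>\theta$, the matrix $W_r(x,y)=\mathbb E_x[r^{-\tau};\tau<\infty,Z_\tau=y]$ on $S$ is therefore finite, irreducible and continuous in $r$. Its Perron root is at least $1$ at $r=Q_{dd}$ and less than $1$ at $r=1$. Choose $\rho$ where the root equals $1$, and extend the Perron vectors to $E$ by
$$v_z=\mathbb E_z[\rho^{-\tau}v_{Z_\tau};\tau<\infty],\qquad u_j=\sum_{x\in S}u_x\sum_{n\ge1}\rho^{-n}\mathbb P_x(Z_n=j,\tau\ge n).$$
Decomposing at the first and last step gives the eigenvector equations. By (1), $v\le C'V$ and $\sum u_jV(j)<\infty$. Now normalise.

(b) We have $(K'^n)_{dd}=(\rho/r)^n(K^n)_{dd}$, and both return probabilities have positive limits. So $r=\rho$. Then $w/v$ is a positive harmonic function of the recurrent chain $K$, hence constant. ∎

Let $\mathbb P^\uparrow$ be the law of the $K$-chain started at $i$. Let $N_{zj}$ count the transitions $z\to j$ up to time $n$. Put $N_z=\sum_jN_{zj}$ and $\bar K_{zj}=N_{zj}/N_z$, with $0/0=0$.

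**Lemma 2.**

(a) *For $\Omega_n\in\sigma(Z_0,\dots,Z_n)$, we have $\mathbb P^{(n)}(\Omega_n)\to0$ if and only if $\mathbb P^\uparrow(\Omega_n)\to0$.*

(b) *Under $\mathbb P^{(n)}$, any finite set of entries of $\sqrt n(\bar K-K)$ is asymptotically centred Gaussian, with covariance*
$$\Gamma_{zj,z'j'}=1_{z=z'}\,\pi_z^{-1}\big(K_{zj}1_{j=j'}-K_{zj}K_{zj'}\big).$$

*Proof.* Let $w=1/v\in L^1(\pi)$. Telescoping along a path gives
$$\frac{d\mathbb P^{(n)}}{d\mathbb P^\uparrow}=\frac{w(Z_n)}{K^nw(i)}.$$
By ergodicity, $K^nw\to\pi(w)>0$ in $L^1(\pi)$, and hence pointwise. Also $(K^n)_{ij}\le\pi_j/\pi_i$. So the densities are uniformly integrable and their reciprocals are tight. This proves (a).

Under $\mathbb P^\uparrow$, each $N_{zj}-N_zK_{zj}$ is a martingale with increments bounded by $1$, and $N_z/n\to\pi_z$. The martingale central limit theorem gives (b) under $\mathbb P^\uparrow$.

Now take $k=\lfloor\log n\rfloor$. The density on $\sigma(Z_0,\dots,Z_{n-k})$ is $K^kw(Z_{n-k})/K^nw(i)$, which tends to $1$ in $L^1(\mathbb P^\uparrow)$ by the same facts. The last $k$ steps change each count by at most $k=o(\sqrt n)$. So (b) holds under $\mathbb P^{(n)}$. ∎

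## 4. Rigidity: proof of Theorem 1

Suppose $p,\tilde p\in\mathcal M$ have the same $K$. With $c=\tilde\rho/\rho$ and $h=v/\tilde v$,
$$\tilde Q_{zj}=c\,Q_{zj}\,h_j/h_z\qquad(z,j\in E).\tag{2}$$
We must show that $c=1$ and $h$ is constant. The key constraint is that row $z$ of each matrix comes from a $z$-th power. Corresponding rows have the same support, so $\deg\tilde f_z=\deg f_z$.

Define
$$A_z=z\Big(\frac{f_z}{p_0(z)}-1\Big),\qquad G_z=\Big(1+\frac{A_z}z\Big)^z=\sum_{\ell\ge0}\binom z\ell z^{-\ell}A_z^\ell ,\tag{3}$$
and likewise with tildes. Then (2) becomes
$$\tilde G_z[j]=\kappa_zh_jG_z[j]\quad(j\in E),\qquad \kappa_z=\frac{c\,p_0(z)^z}{h_z\,\tilde p_0(z)^z}.\tag{4}$$

Fix $\theta<1$ larger than both $\limsup m$ and $\limsup\tilde m$. By Markov's inequality, both models satisfy
$$\liminf_z\mathbb P_z(Z_1\le\theta z)>0.\tag{5}$$

### 4.1 Independence of high powers

The following is a version of a classical fact; compare [5].

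**Lemma 3.** *Let $\phi_1,\dots,\phi_r$ be nonzero, pairwise non-proportional complex polynomials, and let $R_1,\dots,R_r$ be polynomials. Suppose all have degree at most $M$. If $n\ge4^rM+r$ and $\sum_lR_l\phi_l^n=0$, then every $R_l=0$.*

*Proof.* Use induction on $r$, the case $r=1$ being clear. If some $R_l=0$, the induction hypothesis applies. Otherwise divide by $R_r\phi_r^n$, differentiate, and multiply by $R_r^2\phi_r^{n+1}$. This gives
$$\sum_{l<r}\big[(R_l'R_r-R_lR_r')\phi_l\phi_r+nR_lR_r(\phi_l'\phi_r-\phi_l\phi_r')\big]\phi_l^{n-1}=0 .$$
The brackets have degree at most $4M$, so they vanish by induction. Thus $(\phi_1/\phi_r)^n$ is a constant multiple of $R_r/R_1$. The first rational function has degree at least $n>M$ and the second has degree at most $M$, a contradiction. ∎

### 4.2 The case $D<\infty$

**Step 1: rescaling.** Put $t_z=\max_{k\ge1}A_z[k]^{1/k}$ and $B_z(x)=A_z(x/t_z)$. Each $B_z$ has degree at most $D$, zero constant term, and nonnegative coefficients with maximum $1$. These polynomials lie in a compact set that excludes $0$.

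For a fixed multiple $j$ of $D!$, (3) gives $G_z[j]\asymp t_z^j$ as $z\to\infty$. Likewise $\tilde G_z[j]\asymp\tilde t_z^{\,j}$. Applying (4) with $j=D!$ and $j=2\cdot D!$ yields
$$\kappa_z\asymp1,\qquad\tilde t_z\asymp t_z.$$

**Step 2: polynomial bounds on $h$.** Set $h_0=1$. Summing the transition probabilities of $\tilde p$ from $z$ gives
$$h_z=c\big(p_0(z)^z/\kappa_z+(Qh)_z\big)\asymp\mathbb E_z\,h_{Z_1}.$$
By (5), there is $\delta>0$ with $h_z\ge\delta\min_{j\le\theta z}h_j$ for all large $z$. Iterating $O(\log z)$ times gives a polynomial lower bound on $h_z$. Exchanging the models replaces $h$ by $1/h$. So, for some integer $a\geq 0$,
$$C^{-1}j^{-a}\le h_j\le Cj^a\qquad(j\in E).\tag{6}$$

**Step 3: $h$ is constant on a progression.** Along a subsequence, $B_z\to B\ne0$, $\tilde A_z(x/t_z)\to\tilde B(x)$ and $\kappa_z\to\kappa>0$. By (4),
$$e^{\tilde B}[j]=\kappa h_j\,e^B[j]\qquad(j\in E).$$
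By (6), for $x>0$,
$$e^{\tilde B(x)}\le1+C'\Big(x\frac{d}{dx}\Big)^ae^{B(x)},$$
and the same holds with $B$ and $\tilde B$ exchanged. Hence $\tilde B(x)-B(x)=O(\log x)$ as $x\to\infty$. Both are polynomials vanishing at $0$, so $\tilde B=B$.

Let $q=\deg B$. Since $e^B[j]>0$ for $j\in q\mathbb N$, we get $h_j=1/\kappa$ on $q\mathbb N$.

**Step 4: conclusion.** Put $\beta_z=c/(\kappa h_z)$. By (2), the coefficients of $\tilde f_z^z-\beta_zf_z^z$ vanish at all positive multiples of $q$. Thus, for every $z$,
$$\sum_{\omega^q=1}\tilde f_z(\omega x)^z-\beta_z\sum_{\omega^q=1}f_z(\omega x)^z=\text{constant}.$$
Regard the constant as a multiple of $1^z$, and group proportional polynomials. There are at most $2D+1$ groups.

Two proportional polynomials of the form $\tilde f_z(\omega x)$ are equal, because they have the same nonzero constant term. They therefore cannot cancel each other. For large $z$, Lemma 3 forces $\tilde f_z(x)$ to be proportional to some $f_z(\omega x)$. Taking absolute values of coefficients and using $f_z(1)=\tilde f_z(1)=1$ gives $\tilde f_z=f_z$.

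By (2), $ch_j=h_z$ for all large $z$ and all $j\le z$ in $E$. Hence $h$ is constant and $c=1$.

### 4.3 The case $D=\infty$, under (U)

Put $\lambda_z=A_z(1)=z(1-p_0(z))/p_0(z)$. Since $e^{-\lambda_z}\le p_0(z)^z\le(1+\lambda_z)^{-1}$, condition (U) says that $\lambda_z$ is unbounded.

We have $A_z[k]\le\lambda_z$ for all $k$, and $A_z[k]\asymp\lambda_z$ for atoms $k$ by (H2). The same holds for $\tilde p$. Moreover,
$$\frac{G_z[2d]}{G_z[d]}=\frac{A_z[2d]}{A_z[d]}+\frac{z-1}{2z}A_z[d].$$
So (4) implies $1+\tilde\lambda_z\asymp1+\lambda_z$.

Work along a sequence on which $\lambda_z\to\infty$, and on which $A_z/\lambda_z\to B$ and $\tilde A_z/\lambda_z\to\tilde B$ coefficientwise. The coefficients are uniformly bounded, so convergence also holds pointwise on $[0,1)$. Both limits have positive coefficients at the atoms.

Let $\ell(j)$ be the largest number of terms in a decomposition of $j$ as a sum of elements of $E$. A longest decomposition consists of atoms. By (3),
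$$\lambda_z^{-\ell(j)}G_z[j]\to B^{\ell(j)}[j]/\ell(j)!>0,$$
and likewise for $\tilde G_z$ and $\tilde B$. Therefore $\kappa_z\to\kappa\in(0,\infty)$, and
$$\kappa h_j=\tilde B^{\ell(j)}[j]\big/B^{\ell(j)}[j].\tag{7}$$

Define $s>0$ by $s^d=\tilde B[d]/B[d]$. A longest decomposition uses each atom $k>d$ fewer than $d$ times, since $d$ copies of $k$ could be replaced by $k$ copies of $d$. Comparing the numerator and denominator of (7) term by term gives $h_j\asymp s^j$.

Fix $0<x<\min(1,1/s)$. By (4), $\tilde G_z(x)\asymp G_z(sx)$. Taking $z$-th roots, and using that $\lambda_z/z$ is bounded, gives
$$\tilde A_z(x)-A_z(sx)=O(1).$$
Dividing by $\lambda_z$ gives $\tilde B(x)=B(sx)$. Now (7) yields the exact identity $\kappa h_j=s^j$.

Summing (2) over $j$, we obtain
$$\tilde{\mathbb P}_z(Z_1>0)=c\,\mathbb E_z\big[s^{Z_1-z};Z_1>0\big].\tag{8}$$
Along our sequence, both one-step extinction probabilities tend to $0$. If $s<1$, then (5) makes the right side of (8) tend to infinity, which is impossible. Exchanging the models excludes $s>1$. So $s=1$, and taking the limit in (8) gives $c=1$. ∎

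## 5. The estimator: proof of Theorem 2

We choose the least complex model that fits the transition counts, in the tradition of minimum-distance and sieve estimation; compare [6].

Estimate $E$ by the additive semigroup generated by the observed states. Under $\mathbb P^\uparrow$ this eventually equals $E$, almost surely, so we denote it by $E$.

A **candidate of complexity $M$** consists of:

* numbers $p'_k(z)\ge0$ for $z\in E_n$ and $k\in E_n\cup\{0\}$, with all other $p'_k(z)$ equal to zero;
* numbers $v'_z>0$ for $z\in E_n$, with $v'_d=1$;
* a number $\rho'\in[1/M,1]$ and an integer $\nu\in[2,M]$.

Put $Q'_{zj}=(\sum_kp'_k(z)x^k)^z[j]$ and $K'_{zj}=Q'_{zj}v'_j/(\rho'v'_z)$. For $z,j\in E_n$ we require:

* **(C1)** $1-M/n\le\sum_kp'_k(z)\le1$ and $p'_0(z)\ge1/M$.
* **(C2)** Either $p'_k(z)=0$ for all $z$ and all $k>M$, or $p'_k(z)\ge(1-p'_0(z))/M$ for all $z$ and all atoms $k\le n$.
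* **(C3)** $\sum_{l\in E_n}l^\nu Q'_{zl}\le(Q'_{dd}-1/M)z^\nu+M$.
* **(C4)** $|N_{zj}-N_zK'_{zj}|\le n^{2/3}$.

Let $(\hat p,\hat v,\hat\rho)$ be a candidate of least integer complexity $M\le n$, chosen by any fixed rule. Use a default value if there is none. This involves only finitely many finite systems of polynomial inequalities. Measurability is automatic because the sample space is countable.

**The truth is eventually a candidate.** By (H1)–(H3), Lemma 1 and Markov's inequality, the truncation of $(p,v,\rho)$ satisfies (C1)–(C3) for a fixed $M_0$ and all large $n$. Truncation does not change $Q_{zj}$ for $z,j\le n$. By Azuma's inequality, (C4) fails with $\mathbb P^\uparrow$-probability at most $2n^2e^{-n^{1/3}/2}$, which is summable.

The constraints weaken as $M$ increases. So, almost surely, the chosen candidate eventually satisfies them with $M=M_0$. By (C4) and the ergodic theorem, its kernel $\hat K$ converges to $K$ entrywise. Fix such a path.

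**Compactness.** Since $\hat Q_{zj}\le1$, we have $\hat v_j/\hat v_z\ge\hat K_{zj}/M_0$. By irreducibility of $K$, each $\hat v_j$ stays bounded away from $0$ and $\infty$. Also $\hat Q_{zk}\ge M_0^{-z}\hat p_k(z)$, so (C3) bounds $\sum_kk^2\hat p_k(z)$ for each fixed $z$.

Every subsequence therefore has a further subsequence along which $\nu$ and the alternative in (C2) are fixed, and
$$\hat\rho\to r>0,\qquad\hat v_z\to w_z\in(0,\infty),\qquad\sum_k(1+k)|\hat p_k(z)-\tilde p_k(z)|\to0$$
for every $z$. By (C1), each $\tilde p(z)$ is a probability law. Moreover,
$$K_{zj}=\tilde Q_{zj}w_j/(rw_z).$$

**Identification of the limit.** The last identity shows that $\tilde Q$ and $Q$ have the same zero entries. Hence $\tilde p_k(z)>0$ at atoms, and $\tilde p_0(z)+\tilde p_1(z)<1$. The remaining parts of (H1)–(H3) follow from (C1)–(C3) and Fatou's lemma. Thus $\tilde p\in\mathcal M$.

By Lemma 1(b), $\tilde K=K$, $\tilde\rho=r$ and $\tilde v=w$. If $p$ is identifiable, then $\tilde p=p$. So $(\hat p,\hat v,\hat\rho)$ converges to $(p,v,\rho)$ almost surely under $\mathbb P^\uparrow$. Lemma 2(a) gives convergence in $\mathbb P^{(n)}$-probability.

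**The converse.** Twins have the same $\mathbb P^\uparrow$. By Lemma 2(a), a statistic converging in conditional probability to a constant under one twin converges to the same constant under the other. ∎

## 6. Asymptotic normality: proof of Theorem 3

Assume $D<\infty$. For $L\ge2D$, consider the finite-dimensional parameter
$$\vartheta_L=\Big((p_k(z))_{z\in E_L,\,k\in E_D},\ (\log v_j)_{j\in E_L\setminus\{d\}},\ \log\rho\Big).$$
Treat its coordinates as free real variables, with $p_0(z)=1-\sum_{k\ge1}p_k(z)$ and $v_d=1$. Define the smooth map
$$\Psi_L(\vartheta_L)=\big(f_z^z[j]\,v_j/(\rho v_z)\big)_{z,j\in E_L}.$$
Let $J_L$ be its derivative at the true parameter. We will show that $J_L$ is injective for large $L$.

Write a tangent vector as $(g,\eta,\gamma)$. Here $g_z$ is a real polynomial with exponents in $E_D\cup\{0\}$ and $g_z(1)=0$, and $\eta_d=0$. The vector lies in $\ker J_L$ exactly when
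$$z(f_z^{z-1}g_z)[j]+(\eta_j-\eta_z-\gamma)f_z^z[j]=0\tag{9}$$
for all $z,j\in E_L$.

### 6.1 Infinitesimal rigidity

**Lemma 4.** *Let the $g_z$ be polynomials as above, and let $\eta$ be any real sequence. If (9) holds for all $z,j\in E$, then $g=0$, $\gamma=0$ and $\eta$ is constant.*

*Proof.* Put $R_z=((\eta_z+\gamma)f_z-zg_z)/p_0(z)$, which has degree at most $D$. Then (9) says
$$(1+A_z/z)^{z-1}R_z=R_z(0)+\sum_{j\in E}\eta_jG_z[j]x^j.\tag{10}$$
We use $t_z$ and $B_z$ from Section 4.2.

**Step 1: the polynomials $R_z(x/t_z)$ have bounded coefficients.** Substitute $x/t_z$ for $x$ in (10). Each coefficient of the last sum is then bounded in $z$. If the claim failed, we could divide by the largest absolute coefficient of $R_z(x/t_z)$ and pass to a subsequential limit. This would give $e^BR=R(0)$ with nonzero polynomials $B$ and $R$. That is impossible, since $e^{B(x)}|R(x)|\to\infty$ as $x\to\infty$. In particular, $R_z(0)$ is bounded.

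**Step 2: $|\eta_j|\le Cj^D$.** Multiply (10) by $(1+A_z/z)^{1-z}$. The absolute coefficients of this factor are at most those of $\sum_\ell A_z^\ell$. Up to degree $D$, the absolute coefficients of the right side of (10) are at most those of $C\sum_\ell A_z^\ell$. Since $\deg R_z\le D$,
$$|R_z[k]|\le C'\sum_{\ell=0}^DA_z^\ell[k]\qquad\text{for all }z,k.$$
Insert this bound into (10). Because $A_z^n[j]=0$ for $n>j$,
$$|\eta_j|G_z[j]\le C'\sum_{\ell=0}^D(A_z^\ell e^{A_z})[j]\le C'(D+1)j^D\,e^{A_z}[j].$$
For fixed $j$ and large $z$, (3) gives $G_z[j]\ge\frac12e^{A_z}[j]>0$. The bound on $\eta_j$ follows.

**Step 3: $|\eta_j|\le Cj^\varepsilon$ with $\varepsilon=1/(2D)$.** Evaluating (10) at $x=1$ gives
$$\eta_z+\gamma=p_0(z)^zR_z(0)+(Q\eta)_z.$$
So $\eta-Q\eta$ is bounded.

Let $V_a(z)=z^a$. Under $\mathbb P_z$, the ratio $Z_1/z$ is at most $D$ and has variance at most $D^2/z$. Hence $\limsup QV_a/V_a=(\limsup m)^a<1$ for each $a>0$. Outside some finite set $S$, we therefore have
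$$QV_\varepsilon\le V_\varepsilon-1,\qquad QV_{D+1}\le V_{D+1}.$$
Choose $C\ge\max(\sup|\eta-Q\eta|,\max_S|\eta|)$. For $\delta>0$, set
$$\phi=|\eta|-CV_\varepsilon-\delta V_{D+1}.$$
Then $\phi\le0$ on $S$, $\phi\le Q\phi$ off $S$, and $\phi\to-\infty$ by Step 2. Every row sum of $Q$ is less than $1$, so $\phi$ cannot have a positive maximum. Thus $\phi\le0$. Let $\delta\downarrow0$.

**Step 4: $\eta$ is constant on a progression.** By Step 1, the rescaled identity (10) has a subsequential limit
$$Re^B=R(0)+\sum_{j\in E}\eta_j\,e^B[j]x^j .$$
For $x>0$, the weights $e^B[j]x^je^{-B(x)}$, $j\ge0$, form a probability law with mean $xB'(x)$. By Step 3 and Jensen's inequality,
$$|R(x)|\le|R(0)|+C(xB'(x))^\varepsilon=O(\sqrt x).$$
So $R$ is constant, and $\eta$ is constant on $q\mathbb N$, where $q=\deg B$.

**Step 5: conclusion.** Subtract this constant from $\eta$, which preserves (9), and redefine $R_z$ accordingly. By (10),
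$$\sum_{\omega^q=1}R_z(\omega x)f_z(\omega x)^{z-1}=\text{constant}.$$
If $f_z(\omega x)$ is proportional to $f_z(x)$, then $\omega^k=1$ for every atom $k$, and hence $R_z(\omega x)=R_z(x)$. Lemma 3 therefore gives $R_z=0$ for all large $z$.

By (10), $\eta=0$. Evaluating $R_z$ at $1$ gives $\gamma=0$. Finally, (9) says that every $f_z^{z-1}g_z$ is constant. It vanishes at $1$, so $g_z=0$. ∎

**Lemma 5.** *$J_L$ is injective for all sufficiently large $L$.*

*Proof.* For $L'\ge L$, restriction maps $\ker J_{L'}$ into $\ker J_L$. The images decrease with $L'$, so by finite dimensionality they stabilise at a subspace $\mathcal N_L$. Restriction maps $\mathcal N_{L+1}$ onto $\mathcal N_L$. Thus every element of $\mathcal N_{2D}$ extends to a solution of the full system (9). By Lemma 4, $\mathcal N_{2D}=0$.

For large $L$, every vector in $\ker J_L$ therefore has $\gamma=0$, and $\eta_z=0$, $g_z=0$ for $z\le2D$.

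For $2D<z\le L$, put $R=zg_z-\eta_zf_z$. By (9), $f_z^{z-1}R$ is constant modulo $x^{2D+1}$. Differentiating and using $f_z(0)\ne0$ shows that $x^{2D}$ divides
$$(z-1)f_z'R+f_zR'.$$
This polynomial has degree less than $2D$, so it vanishes. Hence $f_z^{z-1}R$ is constant, which forces $R=0$. Evaluating at $1$ gives $\eta_z=0$, and then $g_z=0$. ∎

### 6.2 Construction and limit law

All stochastic orders below refer to $\mathbb P^{(n)}$.

Let $\hat D=\lceil\max_{t\le n}Z_t/Z_{t-1}\rceil$. Some transition $z\to Dz$ has positive probability, so $\hat D=D$ eventually, $\mathbb P^\uparrow$-almost surely.

Run the estimator of Section 5 with the extra constraints $p'_k(z)=0$ for $k>\hat D$ and $\sum_kp'_k(z)=1$. The truth is still eventually a candidate. By Theorem 1 and the proof of Theorem 2, the resulting $\hat\vartheta_L$ is $C$-consistent for each $L$.

By (C4) and Lemma 2, $\Psi_L(\hat\vartheta_L)-\Psi_L(\vartheta_L)=O_P(n^{-1/3})$. Consistency and Lemma 5 then give
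$$\hat\vartheta_L-\vartheta_L=O_P(n^{-1/3})\tag{11}$$
for every large fixed $L$, and hence for every fixed $L\ge 2D$.

Let $\hat J_L=d\Psi_L(\hat\vartheta_L)$. Choose the least $L\in[\max(L_0,2\hat D),n]$ for which $\min_{|y|=1}|\hat J_Ly|\ge n^{-1/6}$, using a default estimate if there is none. By (11), with probability tending to one this is the least $L\ge\max(L_0,2D)$ for which $J_L$ is injective. We may therefore treat $L$ as fixed and drop it from the notation.

Take one Gauss–Newton step, as in Le Cam's one-step method:
$$\check\vartheta=\hat\vartheta+\hat J^+\big(\bar K-\Psi(\hat\vartheta)\big),\qquad \hat J^+=(\hat J^\top\hat J)^{-1}\hat J^\top,$$
where $\bar K$ is restricted to $E_L\times E_L$. Taylor's formula and (11) give
$$\check\vartheta-\vartheta=\hat J^+(\bar K-K)+O_P(n^{-2/3}).$$
By Lemma 2,
$$\sqrt n(\check\vartheta-\vartheta)\Rightarrow N\big(0,\ J^+\Gamma(J^+)^\top\big).$$
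Substituting $\hat J$, $\bar K$ and $N_z/n$ estimates the covariance consistently. The delta method gives the statement for $\rho$.

**Positivity of the variances.** Let $K_L$ be the restriction of $K$ to $E_L\times E_L$. The range of $\Gamma$ consists of the matrices that vanish wherever $K_L$ does, and that sum to zero in each row where $K_L$ sums to one. If $Jy$ lies in this range, then $y=J^+Jy$ shows that every linear functional that is nonzero on $y$ has positive limiting variance.

Take $g_z=f_z-1$ and $\gamma=1$, and let $\eta$ solve
$$\big((I-K_L)\eta\big)_z=\sum_{j\in E_L}z(f_z^{z-1}g_z)[j]\frac{v_j}{\rho v_z}-1.$$
The matrix $I-K_L$ is invertible because $K$ is irreducible on the infinite set $E$. Subtract $\eta_d$ from $\eta$ and put $y=(g,\eta,\gamma)$. Then $Jy$ has the required support and row sums. In direction $y$, the derivatives of $m(z)$ and $\log\rho$ are $m(z)>0$ and $1$. ∎

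## 7. Impossibility: proof of Theorem 4

Both parts use compound Poisson laws $f_z(x)=\exp\sum_{k\ge1}\mu_k(z)(x^k-1)$ on $E=\mathbb N$, with
$$0<\mu_1(z)\le z^{-1/2},\qquad0\le\mu_k(z)\le6\cdot2^{-k}\mu_1(z).\tag{12}$$
Every such model satisfies (A) and belongs to $\mathcal M$. Indeed, each cumulant is bounded in $z$, $m(z)\to0$, $p_1(z)\ge e^{-6}\mu_1(z)$, and $1-p_0(z)\le6\mu_1(z)$.

**Part 1.** For Poisson offspring, $\mathbb P_z(Z_1=0)=e^{-zm(z)}$. If $zm(z)$ is unbounded, Theorem 1 applies.

Suppose instead that $zm(z)\le\Lambda$. Put $h_j=j!\,(2\Lambda)^{-j}$ and $c_0=\frac12\inf_jh_j>0$. For $0<c\le c_0$, define
$$Q^c_{zj}=cQ_{zj}h_j/h_z=\alpha_zb_z^j,\qquad\alpha_z=\frac{ce^{-zm(z)}}{h_z}\le\frac12,\qquad b_z=\frac{zm(z)}{2\Lambda}\le\frac12 .$$
The mass left for state $0$ is $e_z=1-\alpha_zb_z/(1-b_z)\ge\frac12\ge\alpha_z$. Put $\beta_z=b_z(1-\alpha_z/e_z)\in[0,b_z)$. The completed row has generating function
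$$e_z\,\frac{1-\beta_zx}{1-b_zx}=\exp\sum_{k\ge1}\frac{b_z^k-\beta_z^k}{k}(x^k-1).$$
Its $z$-th root is compound Poisson, with
$$\mu_k(z)=\frac{b_z^k-\beta_z^k}{kz}\le b_z^{k-1}\mu_1(z).$$
So (12) holds, and $Q^c$ comes from a model $p^c\in\mathcal M$. Its rows are not Poisson, so $p^c\ne p$.

Lemma 1(b), with $w=v/h$ and $r=c\rho$, gives $K^c=K$ and $\rho^c=c\rho$. Finally, $m^c(z)=z^{-1}\sum_jjQ^c_{zj}$ is proportional to $c$.

**Part 2.** Consider the row generating functions
$$F_z(x)=1-b_z+b_z(2-x)^{-a_z},\qquad a_z\in\mathbb N,\quad a_z\le\sqrt z,\quad1\le b_z\le1+6^{-a_z}/4 .$$
With $\epsilon=1-1/b_z$, we have
$$F_z=b_z(2-x)^{-a_z}\big(1-\epsilon(2-x)^{a_z}\big).$$
On $|x|\le4$, the logarithm of the last factor is analytic and bounded by $1/2$. By Cauchy's estimate, its $k$-th coefficient is at most $4^{-k}/2$ in absolute value. Hence, for $k\ge1$, $(\log F_z)[k]$ lies between $\frac12$ and $\frac32$ times $a_z2^{-k}/k$. So $f_z=F_z^{1/z}$ satisfies (12).

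These models form a compact metrisable space $X$ under coordinatewise convergence of $(a_z,b_z)$. Those with $\sup_za_z=\infty$ form a dense $G_\delta$ set. They satisfy (U), since $F_z(0)\le2^{-a_z}$. Define
$$O_N=\big\{p\in X:\ \mathbb P^{(n)}(|T_n-m(z_0)|>\delta_n)>1/3\text{ for some }n\ge N\big\}.$$

The set $O_N$ is open. Indeed, $m(z_0)$ is continuous on $X$, and $\mathbb P^{(n)}$ is continuous in total variation by Scheffé's lemma. The displayed probability is therefore lower semicontinuous.

The set $O_N$ is also dense. Every nonempty open set contains a model with $a_z=b_z=1$ for all large $z$, and with every $b_z$ below its upper bound. Multiplying all the $b_z$ by a constant $c>1$ close to $1$ gives another model in that open set. This replaces $Q$ by $cQ$, so it leaves every $\mathbb P^{(n)}$ unchanged and multiplies $m(z_0)$ by $c$. Once $2\delta_n<(c-1)m(z_0)$, the error probability is at least $1/2$ for one of the two models.

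By Baire's theorem, some model satisfying (U) lies in every $O_N$. ∎

**Why (H2) cannot simply be dropped.** For $z\ne2$, use a fixed subcritical law with support $\{0,2,3\}$, and let $f_2=(2-x)^{-1/2}$. This model is irreducible and satisfies (H1), (A) and (U). Apply (2) with $c=1$, $h_1=1+\epsilon$, and $h_j=1$ otherwise.

Only rows $1$ and $2$ change. Row $2$ becomes $(2-x)^{-1}+\epsilon(x-1)/4$, which is compound Poisson for small $\epsilon>0$ by the same Cauchy estimate. We obtain a branching process with $\tilde m(1)=m(1)/(1+\epsilon)$. The likelihood ratio of the two conditioned laws lies between $(1+\epsilon)^{-1}$ and $1+\epsilon$. So no estimator of $m(1)$ is $C$-consistent at both.

## 8. What is not claimed

The estimators are defined by finite computations, but I do not claim that they are computationally practical or of minimal asymptotic variance. When $D=\infty$ and (U) fails, Theorem 2 still covers every identifiable model, but I have not classified those models beyond the examples of Section 7.

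## References

1. P. Braunsteins, S. Hautphenne, C. Minuesa, *Parameter estimation in branching processes with almost sure extinction*, arXiv:2009.09695; Bernoulli 28 (2022).
2. P. Braunsteins, S. Hautphenne, C. Minuesa, *Consistent least squares estimation in population-size-dependent branching processes*, arXiv (2022); J. Amer. Statist. Assoc.
3. S. Hautphenne, E. Horton, *Consistent estimation in subcritical birth-and-death processes*, preprint (2025).
4. F. Gosselin, *Asymptotic behavior of absorbing Markov chains conditional on nonabsorption for applications in conservation biology*, Ann. Appl. Probab. 11 (2001).
5. D. J. Newman, M. Slater, *Waring's problem for the ring of polynomials*, J. Number Theory 11 (1979).
6. L. Le Cam, L. Schwartz, *A necessary and sufficient condition for the existence of consistent estimates*, Ann. Math. Statist. 31 (1960).
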